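\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The optimal erasure rate of numerically erasure-robust frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fickus and Mixon asked how large a proportion $p$ of a frame can be erased by an adversary if the surviving vectors must have condition number at most $C$.
We answer this question for real and complex frames and every $C>1$.
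Such frames exist in arbitrarily high dimensions if and only if $p\leq p_*(C)$, where $p_*(C)$ is an explicit threshold.
We further show that the least redundancy needed at rate $p_*(C)-\varepsilon$ has order $\varepsilon^{-2}$.
Gaussian frames achieve this order, and no frame improves on it.
Every rate below the threshold is also achieved by deterministic frames of $M^{1+o(1)}$ vectors in dimension $M$.
\end{abstract}

\maketitle

\section{Introduction}

A frame protects a signal by describing it redundantly.
Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$, and let $F$ be an $M\times N$ matrix whose columns $\{f_n\}_{n=1}^N$ span $\F^M$.
To send $x\in\F^M$, one transmits the coefficients $\ip{x}{f_n}$.
Suppose that only those indexed by a set $\cK$ arrive, and that they arrive with noise.
Least-squares reconstruction then amplifies the relative error by at most the condition number $\Cond(F_\cK)$ of the corresponding column submatrix.
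This is the ratio of its largest singular value to its $M$th largest, and it is infinite when the columns fail to span.

Frames for erasure channels were studied in~\cite{GKK}, and the optimal frames for one and two worst-case erasures were identified in~\cite{CK,HP}.
For an adversary who erases a fixed proportion of the coefficients, Fickus and Mixon~\cite{FM} introduced the following notion.

\begin{defn}
Let $p\in[0,1)$ and $C\geq1$.
An $M\times N$ frame $F$ is a \emph{$(p,C)$-numerically erasure-robust frame (NERF)} if $\Cond(F_\cK)\leq C$ whenever $\cK$ has $K:=\lceil(1-p)N\rceil$ elements.
\end{defn}

They proved that Gaussian frames are NERFs for erasure rates up to almost $15\%$, and that certain equiangular tight frames with $N\approx M^2$ are NERFs for rates up to $50\%$~\cite[Theorems~2 and~4]{FM}.
In the other direction, they showed that real unit-norm NERFs in high dimensions satisfy $1-p\geq2Q(C)-o(1)$, where $Q$ is the Gaussian tail~\cite[Theorem~11]{FM}.
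They asked whether the rate $\frac12$ can be passed, and for the largest $p$ for which $(p,C)$-NERFs exist.

Wang~\cite{Wang} settled the first question: a Gaussian frame has bounded worst-case condition number whenever $N/M$ is bounded and $K/M$ stays above a constant greater than $1$.
Han and Xu~\cite{HX} determined, up to constant factors, how much erasures can distort the norm of a Gaussian measurement vector.
The case $K=M$, where Gaussian frames are exponentially ill-conditioned, is treated in~\cite{Shmalo}.
On the deterministic side, group frames were studied in~\cite{FJMP}, and Salanevich and Strachan~\cite{SS} extended the $50\%$ guarantee to mutually unbiased bases.
These works leave the second question open.

The purpose of this paper is to answer it.
A \emph{standard Gaussian} in $\F$ is a centered real, or circularly symmetric complex, Gaussian $\zeta$ with $\E|\zeta|^2=1$.
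A standard Gaussian vector or matrix has independent entries of this kind.
Fix $C>1$, let $\zeta,\zeta'$ be independent standard Gaussians, write $t_+=\max\{t,0\}$, and define
\begin{equation}
\label{eq.threshold}
p_*(C):=1-\min_{\tau\geq0}\E\big(1+\tau(|\zeta|^2-C^2|\zeta'|^2)\big)_+.
\end{equation}

\begin{thm}
\label{thm.main}
For every $C>1$ there are constants $c_1,c_2,c_3>0$ such that the following hold for all $N\geq M\geq2$ and $p\in[0,1)$.
\begin{enumerate}
\item[(i)] If $p\leq p_*(C)-c_1\sqrt{M/N}$, then a standard Gaussian $M\times N$ matrix is a $(p,C)$-NERF with probability at least $1-2\mathrm{e}^{-4M}$.
\item[(ii)] Every $M\times N$ $(p,C)$-NERF satisfies
\begin{equation*}
p\leq p_*(C)-c_2\sqrt{M/N}+c_3M^{-1/6}.
\end{equation*}
\item[(iii)] There is a $(p_*(C),C)$-NERF in every dimension $M$.
\end{enumerate}
\end{thm}

Thus $(p,C)$-NERFs exist in arbitrarily high dimensions precisely when $p\leq p_*(C)$, and they do so with bounded redundancy $N/M$ precisely when $p<p_*(C)$.
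In the latter case, the least possible redundancy is $\Theta((p_*(C)-p)^{-2})$ for all large $M$, with constants depending only on $C$.
Part~(ii) assumes nothing about the norms or the tightness of the frame.

In the complex case the threshold has a closed form:
\begin{equation}
\label{eq.complex}
p_*(C)=\frac{1-C^{-2}}{1+s},
\qquad\text{where $s>0$ solves }(1+s)\mathrm{e}^{-s}=1-C^{-4}.
\end{equation}
For example, $p_*(2)\approx0.534$ and $p_*(10)\approx0.976$.
In the real case, $p_*(10)\approx0.85$.
For comparison, at $C=10$ the Gaussian and equiangular constructions of~\cite{FM} tolerate about $9\%$ and $49\%$ erasures, while their upper bound on $p$ exceeds $1-10^{-22}$.

Section~2 gives the constructions, including a deterministic one for every $p<p_*(C)$.
Section~3 proves Theorem~\ref{thm.main}(ii), which is the main technical contribution.
Section~4 derives~\eqref{eq.complex}, describes the threshold for large $C$, and lists what remains open.

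\section{Constructions}

The adversary must use a single set of erasures both to keep the largest singular value large and to make the smallest one small.
We therefore treat the two singular values together.
Throughout, $M\geq2$, $C>1$ and $\lambda:=C^2$.
Put
\begin{equation*}
\psi_\tau(a,b):=\big(1+\tau(|a|^2-\lambda|b|^2)\big)_+,
\qquad
G_\tau(x,y):=\frac1N\sum_{n=1}^N\psi_\tau\big(\ip{x}{f_n},\ip{y}{f_n}\big).
\end{equation*}
Parts (b) and (c) of the next lemma rescale the usual variational formula for the sum of the $K$ largest of $N$ numbers; see~\cite{RU}.

\begin{lem}
\label{lem.criterion}
Let $F$ be an $M\times N$ matrix.
\begin{enumerate}
\item[(a)] If $F$ is a $(p,C)$-NERF, then $\Cond(F_\cK)\leq C$ whenever $|\cK|\geq K$.
\item[(b)] If there is $\tau>0$ such that $G_\tau(x,y)<1-p$ for all orthonormal pairs $x,y$, then $F$ is a $(p,C)$-NERF.
\item[(c)] Suppose that $F$ is a $(p,C)$-NERF, $\|x\|=\|y\|$ and $\tau_1>0$.
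Then either $G_\tau(x,y)\leq K/N$ for some $\tau\in(0,\tau_1]$, or $G_{\tau_1}(x,y)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), $F_\cK^{}F_\cK^*$ is a positive multiple of the sum of the frame operators of the $K$-element subsets of $\cK$.
The largest eigenvalue is subadditive and the smallest is superadditive, so the bound on their ratio passes to this sum.

Now write $z_n=|\ip{x}{f_n}|^2-\lambda|\ip{y}{f_n}|^2$.
For (b), take $|\cK|=K$, and let $x,y$ be orthonormal eigenvectors of $F_\cK^{}F_\cK^*$ for its largest and smallest eigenvalues.
Then $K+\tau\sum_{n\in\cK}z_n\leq NG_\tau(x,y)<K$.
Hence $\sum_{n\in\cK}z_n<0$, which says that $\Cond(F_\cK)<C$.

For (c), order the indices so that $z_1\geq\cdots\geq z_N$.
The hypothesis gives $\sum_{n\leq K}z_n\leq0$, and so $z_K\leq0$.
If $z_K\leq-1/\tau_1$, then $\tau=-1/z_K$ gives $NG_\tau(x,y)=\sum_{n\leq K}(1+\tau z_n)\leq K$.
Otherwise, the first $K$ terms of $NG_{\tau_1}(x,y)$ equal $1+\tau_1z_n$ and sum to at most $K$, and each remaining term is at most $1$.
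\end{proof}

We also need some facts about the function in~\eqref{eq.threshold}.
Let $Z=|\zeta|^2-\lambda|\zeta'|^2$ and $H(\tau)=\E(1+\tau Z)_+$.
The density $p_Z$ of $Z$ is positive and continuous on $(-\infty,0)$, and for $\tau>0$ we have
\begin{equation*}
H'(\tau)=\E\big[Z\,1_{\{1+\tau Z>0\}}\big],
\qquad
H''(\tau)=\tau^{-3}p_Z(-1/\tau)>0.
\end{equation*}
Moreover, $H(0)=1$, $H'(0+)=1-\lambda<0$ and $H(\tau)\geq\tau\E Z_+$.
Thus $H$ has a unique minimizer $\tau_*>0$, and its minimum $q_*$ lies in $(0,1)$.
We abbreviate $p_*=p_*(C)=1-q_*$.

From now on, $X\lesssim Y$ and $X=O(Y)$ refer to constants depending only on $C$, unless we say otherwise.
Let $\ell(u)=\min\{u^2,|u|\}$.
Since $H$ is convex, $H''(\tau_*)>0$ and $H'$ is bounded, all $t\geq0$ satisfy
\begin{equation}
\label{eq.growth}
H(t)-q_*\gtrsim\ell(t-\tau_*)\gtrsim H'(t)^2.
\end{equation}

\subsection{Random frames}

One-dimensional marginals of a Gaussian sample are known to be uniformly close to Gaussian when $N/M$ is large; see, for instance,~\cite{BM}.
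Lemma~\ref{lem.criterion} calls for a bound on one function of the two-dimensional marginals, and standard empirical process methods supply it.

\begin{thm}
\label{thm.gaussian}
Let $L=8\tau_*(1+\lambda)$ and $0<\varepsilon\leq p_*$, and suppose that $N\geq300L^2M/\varepsilon^2$.
Then a standard Gaussian $M\times N$ matrix is a $(p_*-\varepsilon,C)$-NERF with probability at least $1-2\exp(-\varepsilon^2N/(64L^2))$.
\end{thm}

This gives Theorem~\ref{thm.main}(i) with $c_1=\sqrt{300}\,L$.
We have not optimized the constant, and at small redundancy the bounds of~\cite{FM,Wang} apply where this one does not.

\begin{proof}[Proof of Theorem~\ref{thm.gaussian}]
For orthonormal $x,y$ we have $\E G_{\tau_*}(x,y)=q_*$.
Let $\Delta$ be the supremum of $N|G_{\tau_*}(x,y)-q_*|$ over all such pairs.
By Lemma~\ref{lem.criterion}(b), it suffices to bound $\Pr[\Delta\geq\varepsilon N]$.

The function $z\mapsto(1+\tau_*z)_+-1$ is $\tau_*$-Lipschitz and vanishes at $0$.
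Let $\epsilon_n$ be independent random signs, and let $z_n$ be as above.
Symmetrization and the contraction principle~\cite[Lemma~6.3 and Theorem~4.12]{LT} give, for $\theta>0$,
\begin{equation*}
\E\mathrm{e}^{\theta\Delta}
\leq\E\exp\Big(4\theta\tau_*\sup_{x,y}\Big|\sum_n\epsilon_nz_n\Big|\Big)
\leq\E\exp\Big(\frac{\theta L}{2}\Big\|\sum_n\epsilon_nf_n^{}f_n^*\Big\|\Big).
\end{equation*}
The last norm is at most twice the maximum of $|\sum_n\epsilon_n|\ip{x}{f_n}|^2|$ over a $\frac14$-net of the unit sphere, which we may take to have at most $81^M$ points.
Since $\E|\zeta|^{2k}\leq2^kk!$, we have $\E\cosh(u|\zeta|^2)\leq(1-4u^2)^{-1}\leq\mathrm{e}^{8u^2}$ for $|u|\leq\frac14$.
Therefore
\begin{equation*}
\E\mathrm{e}^{\theta\Delta}\leq2\cdot81^M\exp(8\theta^2L^2N)
\qquad\text{whenever }\theta L\leq\tfrac14.
\end{equation*}
As $q_*\geq1+\tau_*\E Z$, we have $\varepsilon\leq p_*\leq\tau_*(\lambda-1)\leq L$, and so we may take $\theta=\varepsilon/(16L^2)$.
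Markov's inequality now gives $\Pr[\Delta\geq\varepsilon N]\leq2\cdot81^M\exp(-\varepsilon^2N/(32L^2))$.
The result follows because $\log81<300/64$.
\end{proof}

To reach the threshold itself, we remove the fluctuation in the lengths of the Gaussian vectors.

\begin{proof}[Proof of Theorem~\ref{thm.main}(iii)]
Write a standard Gaussian vector in $\F^M$ as $Ru$, where $u$ is uniform on the unit sphere and independent of $R>0$.
Set $H_M(\tau)=\E\psi_\tau(u_1,u_2)$, so that $q_*=\E H_M(\tau_*R^2)$.
The function $H_M$ is continuous, $H_M(0)=1>q_*$, and $R$ takes arbitrarily small values with positive probability.
Hence $H_M(\tau)<q_*$ for some $\tau>0$.

Let the $f_n$ be independent copies of $u$.
The orthonormal pairs form a compact set, so by the uniform law of large numbers, $G_\tau(x,y)\to H_M(\tau)$ uniformly on this set, almost surely as $N\to\infty$.
Lemma~\ref{lem.criterion}(b) finishes the proof.
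\end{proof}

\subsection{Deterministic frames}

Lemma~\ref{lem.criterion}(b) only requires the two-dimensional marginals of the frame to be nearly Gaussian.
This can be arranged without randomness by using a construction of Fawzi, Hayden and Sen, which adapts an embedding of Indyk~\cite{Indyk}.

\begin{thm}
\label{thm.deterministic}
Fix $C>1$ and $0\leq p<p_*(C)$.
For all large $M$ there is an explicit $M\times N$ $(p,C)$-NERF with $N\leq M\,2^{(\log\log M)^{O(1)}}$.
Here the implied constant may depend on $p$ and $C$.
\end{thm}

Compared with the equiangular tight frames of~\cite[Theorem~4]{FM}, these frames reach every rate below the optimal one, and they use $M^{1+o(1)}$ vectors instead of about $M^2$.

\begin{proof}[Proof of Theorem~\ref{thm.deterministic}]
Fix a small $\delta>0$ and let $\nu=\lceil\log_2M\rceil$.
We use the following result from~\cite[Section~2.4]{FHS}; see also~\cite[Theorem~3.4.7]{Fawzi}.
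There are explicit unitaries $U_1,\ldots,U_t$ on $\mathbb{C}^{2^\nu}=(\mathbb{C}^{d_B})^{d_A}$, with $t\leq(\nu/\delta)^{O(\log\nu)}$ and $\log d_B=O(\log\log\nu+\log(1/\delta))$, such that every unit vector $x$ satisfies
\begin{equation*}
\frac1t\sum_{k=1}^t\sum_{a=1}^{d_A}\Big|\|(U_kx)_a\|^2-\frac1{d_A}\Big|\leq2\delta.
\end{equation*}
Regard $\F^M$ as a subset of $\mathbb{C}^{2^\nu}$, and identify $\mathbb{C}^{d_B}$ with $\F^d$, where $d\leq2d_B$.
For $j=(k,a)$, define $L_j\colon\F^M\to\F^d$ by $L_jx=\sqrt{d_A}\,(U_kx)_a$.
Given orthonormal $x,y$, let $\Gamma_j$ be the Gram matrix of $L_jx$ and $L_jy$.
By polarization, the average of $\|\Gamma_j-\I\|$ over $j$ is $O(\delta)$.

Using quantiles, partition $\F$ into finitely many cells of equal Gaussian measure, so finely that the conditional mean $\hat\zeta$ of $\zeta$ given its cell satisfies $\E|\zeta-\hat\zeta|^2\leq\delta$.
Let $\Xi$ be the list of these conditional means.
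Our frame consists of the vectors $L_j^*\xi$ for all $j$ and all $\xi\in\Xi^d$.
It has $td_A|\Xi|^d$ elements, which is within the stated bound.

Choose $j$ and $\xi$ uniformly, and couple $\xi$ coordinatewise with a standard Gaussian vector $g\in\F^d$.
The coordinates of $\xi-g$ are independent and centered, so $\E|\ip{v}{\xi-g}|^2\leq\delta\|v\|^2$ for every $v$.
Given $j$, the pair $(\ip{L_jx}{g},\ip{L_jy}{g})$ is Gaussian with covariance $\Gamma_j$.
It can be coupled with a standard pair at mean square distance $\|\Gamma_j^{1/2}-\I\|_\HS^2\leq2\|\Gamma_j-\I\|$.
Altogether, $(\ip{x}{L_j^*\xi},\ip{y}{L_j^*\xi})$ is within $O(\sqrt\delta)$ in $L^2$ of a standard pair.
The gradient of $\psi_{\tau_*}$ grows at most linearly, and so $G_{\tau_*}(x,y)\leq q_*+O(\sqrt\delta)$.
For small $\delta$ this is less than $1-p$, and Lemma~\ref{lem.criterion}(b) applies.
\end{proof}

\section{Limiting the erasure rate}

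We now prove Theorem~\ref{thm.main}(ii) by testing a NERF against random pairs $(x,y)$.
Gaussian pairs give the threshold $p_*$.
This step rests on the principle, studied by Diaconis and Freedman~\cite{DF}, that typical projections of high-dimensional data resemble Gaussian scale mixtures.
To gain the further term $\sqrt{M/N}$, we reveal part of $(x,y)$ and adapt the covariance of the rest to what we have seen.
Related adaptive steps appear in Subag's algorithm for spin glasses~\cite{Subag} and in the work of Montanari and Zhou on projections of Gaussian data~\cite{MZ}.
Those works concern random data, whereas our frame is arbitrary.
Its correlations must be controlled using only the NERF property.

Throughout this section, $F$ is an $M\times N$ $(p,C)$-NERF.
Put $r=N/M$, $q=K/N$ and $w_n=\|f_n\|^2$, and scale $F$ so that $\sum_nw_n=N$.
By Lemma~\ref{lem.criterion}(a),
\begin{equation}
\label{eq.upper}
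FF^*\preceq\lambda r\,\I.
\end{equation}
We may assume that $M$ exceeds any constant depending on $C$, since smaller $M$ are covered by increasing $c_3$.
Fix $\tau_1=16/\E Z_+$.

We use two standard facts about Gaussian measure.
One is the Poincar\'e inequality.
The other is that all $L^k$ norms, $1\leq k<\infty$, of a Gaussian polynomial are equivalent, with constants depending only on $k$ and the degree~\cite[Chapter~5]{Janson}.
Derivatives are always taken in real coordinates.

\subsection{Random test vectors}

Call a random pair $(x,y)$ in $\F^M$ \emph{admissible} if it is a polynomial map of degree at most $3$ of a standard Gaussian vector, $x$ and $y$ are nonzero almost surely, and
\begin{equation*}
\E\|x\|^2=\E\|y\|^2\lesssim M,
\qquad
\E\|J\|^4\lesssim M,
\end{equation*}
where $\|J\|$ is the operator norm of the Jacobian of the map.
Suppose that $(x,y)$ is admissible and that $\Gamma$ is locally Lipschitz with $\|\nabla\Gamma(x,y)\|\lesssim(\|x\|+\|y\|)/M$.
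Then the Poincar\'e and Cauchy--Schwarz inequalities give
\begin{equation}
\label{eq.variance}
\Var\Gamma(x,y)
\lesssim M^{-2}\big(\E\|J\|^4\big)^{1/2}\big(\E(\|x\|+\|y\|)^4\big)^{1/2}
\lesssim M^{-1/2}.
\end{equation}

\begin{lem}
\label{lem.test}
Let $(x,y)$ be admissible with $\E G_{\tau_1}(x,y)\geq2$.
Then there is a deterministic $\tau\in(0,\tau_1]$ such that $\E G_\tau(x,y)\leq q+O(M^{-1/6})$.
\end{lem}

\begin{proof}
The gradient of $G_\tau$ in $x$ is $\frac{2\tau}N\sum_nf_n^{}f_n^*x$, summed over the indices at which $\psi_\tau$ is positive, and the gradient in $y$ is similar.
By~\eqref{eq.upper}, the bound~\eqref{eq.variance} therefore applies to $G_\tau$ for each $\tau\leq\tau_1$.
Also, $G_\tau(x,y)$ is Lipschitz in $\tau$ with constant $O((\|x\|^2+\|y\|^2)/M)$.
A grid of $k=\lceil M^{1/6}\rceil$ values of $\tau$ thus gives
\begin{equation*}
\E\sup_{\tau\leq\tau_1}|G_\tau(x,y)-\E G_\tau(x,y)|\lesssim(kM^{-1/2})^{1/2}+k^{-1}\lesssim M^{-1/6}.
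\end{equation*}
Next, let $\tilde y=(\|x\|/\|y\|)y$.
By~\eqref{eq.upper},
\begin{equation*}
\sup_{\tau\leq\tau_1}|G_\tau(x,\tilde y)-G_\tau(x,y)|\leq\frac{\tau_1\lambda^2}{M}\big|\|x\|^2-\|y\|^2\big|,
\end{equation*}
and the right-hand side has expectation $O(M^{-1/4})$ by~\eqref{eq.variance}.
Hence there is an outcome for which $|G_\tau(x,\tilde y)-\E G_\tau(x,y)|\lesssim M^{-1/6}$ for all $\tau\leq\tau_1$.
Apply Lemma~\ref{lem.criterion}(c) to this $x$ and $\tilde y$.
The second alternative there is impossible for large $M$, and the first is the claim.
\end{proof}

Let $g,h$ be independent standard Gaussian vectors in $\F^M$, and let $\frac12\I\preceq\Sigma\preceq\frac32\I$.
The pair $(\Sigma^{1/2}g,\Sigma^{1/2}h)$ is admissible.
For this pair, $\E G_\tau$ is the average of $H(\tau s_n)$, where $s_n=\ip{\Sigma f_n}{f_n}$.
Since $H(t)\geq t\E Z_+$, this average is at least $8$ when $\tau=\tau_1$.
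Lemma~\ref{lem.test} then provides $\tau$ with
\begin{equation}
\label{eq.mixture}
q_*\leq\frac1N\sum_{n=1}^NH(\tau s_n)\leq q+O(M^{-1/6}).
\end{equation}
This already shows that $p\leq p_*+O(M^{-1/6})$.

Now set
\begin{equation*}
\eta:=q-q_*+c_0M^{-1/6},
\end{equation*}
where $c_0=c_0(C)$ is so large that $\eta\geq M^{-1/6}$.
Because $q\leq1-p+1/N$, Theorem~\ref{thm.main}(ii) will follow once we show that
\begin{equation}
\label{eq.goal}
\eta\gtrsim r^{-1/2}.
\end{equation}
This is immediate when $r\geq M^{1/3}$.
For the rest of the section, we may therefore assume that
\begin{equation}
\label{eq.standing}
r\leq M^{1/3}
\qquad\text{and}\qquad
\eta\leq c\,r^{-1/2},
\end{equation}
where $c=c(C)>0$ is as small as we please.
In particular, $\eta$ is small.

\subsection{The structure of a nearly optimal frame}

When $\eta$ is small, \eqref{eq.mixture} forces the variances $s_n$ to be nearly equal for every $\Sigma$.
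To exploit this, define
\begin{equation*}
\cG:=\{n:|w_n-1|\leq\tfrac12\},
\qquad
m(A):=\frac1{|\cG|}\sum_{n\in\cG}\ip{Af_n}{f_n}.
\end{equation*}
We will use the noncommutative little Grothendieck theorem of Pisier and Haagerup~\cite[Theorem~8.1]{Pisier}.
It states that for every bounded linear map $u$ from a $C^*$-algebra to a Hilbert space, there are states $\omega_1,\omega_2$ such that
\begin{equation*}
\|u(A)\|^2\leq\|u\|^2\big(\omega_1(A^*A)+\omega_2(AA^*)\big)
\qquad\text{for all }A.
\end{equation*}

\begin{lem}
\label{lem.structure}
We have $N-|\cG|\lesssim\eta N$.
Moreover, there is an orthogonal projection $P$ on $\F^M$ with $\Tr P\geq M-M/(8\lambda)$ such that every self-adjoint $A=PAP$ satisfies
\begin{equation}
\label{eq.flat}
\sum_{n\in\cG}\big(\ip{Af_n}{f_n}-m(A)\big)^2\lesssim\eta r\|A\|_\HS^2.
\end{equation}
\end{lem}

\begin{proof}
Take $\Sigma$ and $\tau$ as in~\eqref{eq.mixture}, and let $\bar s\in[\frac12,\frac32]$ be the average of all the $s_n$.
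By~\eqref{eq.growth}, we have $\sum_n\ell(\tau s_n-\tau_*)\lesssim\eta N$.
Since $|t|\leq\ell(t)+\sqrt{\ell(t)}$, it follows that $|\tau\bar s-\tau_*|\lesssim\sqrt\eta$, and in particular $\tau\gtrsim1$.
Using $\ell(t+t')\leq4(\ell(t)+\ell(t'))$, we obtain
\begin{equation*}
\sum_{n=1}^N\ell(s_n-\bar s)\lesssim\eta N.
\end{equation*}
The choice $\Sigma=\I$ proves the first claim.

For $n\in\cG$ the numbers $s_n$ are bounded, and so $\sum_{n\in\cG}(s_n-\bar s)^2\lesssim\eta N$.
Compare $\Sigma=\I+A$ with $\Sigma=\I$, and recall that the mean minimizes the sum of squared deviations.
This shows that
\begin{equation*}
u(A):=\big(\ip{Af_n}{f_n}-m(A)\big)_{n\in\cG}
\end{equation*}
satisfies $\|u(A)\|^2\lesssim\eta N$ for all self-adjoint $A$ over $\F$ with $\|A\|\leq\frac12$.
The same bound follows for all complex matrices of norm at most $1$, by splitting them into two Hermitian parts.
Here we use that when $\F=\mathbb{R}$, the value of $u$ on a Hermitian matrix depends only on its real part.

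The Grothendieck theorem now gives $\omega\succeq0$ with $\Tr\omega=1$ such that $\|u(A)\|^2\lesssim\eta N\Tr(\omega A^2)$ for self-adjoint $A$ over $\F$.
When $\F=\mathbb{R}$, we may replace $\omega$ by its real part.
Let $P$ be the spectral projection of $\omega$ for the interval $[0,8\lambda/M]$.
At most $M/(8\lambda)$ eigenvalues lie outside this interval, and $\Tr(\omega A^2)\leq8\lambda\|A\|_\HS^2/M$ whenever $A=PAP$.
\end{proof}

Next we change density, in the spirit of Lewis~\cite{Lewis}, so that the correlations of the frame are not concentrated in a few directions.
From here on, sums over frame indices run over $\cG$.
Given $0\preceq D\preceq P$, define
\begin{gather*}
v_n=D^{1/2}f_n,\qquad
\Pi_n=v_n^{}v_n^*,\qquad
B_{nk}=\Tr(\Pi_n\Pi_k)=|\ip{v_n}{v_k}|^2,\\
S=\sum_{n,k}B_{nk}\Pi_n\Pi_k,\qquad
\Theta=\sum_{n,k}B_{nk}^2=\Tr S,\qquad
\sigma=\sqrt r\,(1+\Theta/N).
\end{gather*}
By~\eqref{eq.upper}, we have $\sum_n\Pi_n\preceq\lambda r\,\I$.
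The matrix $S$ is positive semidefinite, because it is a positive multiple of the mean square of the self-adjoint matrix $W_g$ in Lemma~\ref{lem.moments} below.

\begin{lem}
\label{lem.density}
There is $D$ with $0\preceq D\preceq P$ for which
\begin{equation*}
\Theta\gtrsim N,
\qquad
\|S\|\lesssim\sigma^2,
\qquad
\Tr B^4\lesssim\sigma^2\Theta.
\end{equation*}
\end{lem}

\begin{proof}
Note that $\Theta=\Theta(D)=\sum_{n,k}|\ip{Df_n}{f_k}|^4$.
Among all $0\preceq D\preceq P$, choose one that maximizes
\begin{equation*}
\frac{N}{N+\Theta(D)}+\frac{8\lambda}{M}\Tr D.
\end{equation*}
The first term lies in $(0,1]$.
Comparison with $P$ gives $\Tr D\geq\Tr P-M/(8\lambda)$, and so $\Tr(\I-D)\leq M/(4\lambda)$.
Since $\eta$ is small, we have $|\cG|\geq3N/4$, and then~\eqref{eq.upper} yields
\begin{equation*}
\sum_n\|v_n\|^2\geq\frac{|\cG|}{2}-\lambda r\Tr(\I-D)\geq\frac N8.
\end{equation*}
Hence $\Theta\geq\sum_n\|v_n\|^8\gtrsim N$.

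For a unit vector $e$ and $t\in[0,1]$, the matrix $D^{1/2}(\I-t\,ee^*)D^{1/2}$ is also feasible.
Along this path, the derivatives of $\Theta$ and of the trace at $t=0$ are $-4\ip{Se}{e}$ and $-\ip{De}{e}$.
By maximality,
\begin{equation*}
\frac{4N\ip{Se}{e}}{(N+\Theta)^2}\leq\frac{8\lambda}{M}\ip{De}{e}\leq\frac{8\lambda}M,
\end{equation*}
which gives $\|S\|\leq2\lambda\sigma^2$.

Finally, $B$ is the Gram matrix of the $\Pi_n$.
Its nonzero eigenvalues are those of the quadratic form $A\mapsto\sum_n(\Tr A\Pi_n)^2$ on self-adjoint matrices.
Apply~\eqref{eq.flat} to $D^{1/2}AD^{1/2}$.
On the subspace where $m(D^{1/2}AD^{1/2})=0$, which has codimension at most one, the form is $O(\eta r\|A\|_\HS^2)$.
So by~\eqref{eq.standing}, every eigenvalue of $B$ but the largest is $O(\sqrt r)=O(\sigma)$.
The largest is at most the maximal row sum of $B$, which is $O(r)$.
Thus $\Tr B^4\lesssim r^4+\sigma^2\Theta$, and $r^4\leq rN\lesssim\sigma^2\Theta$ by~\eqref{eq.standing}.
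\end{proof}

Fix this $D$, and let $\beta=\dim_{\mathbb{R}}\F$.
The next lemma shows that a certain random matrix has its spectrum spread over many eigenvalues.

\begin{lem}
\label{lem.moments}
For a standard Gaussian vector $g\in\F^M$, let $\xi_n(g)=|\ip{g}{v_n}|^2-\|v_n\|^2$ and $W_g=\sum_n\xi_n(g)\Pi_n$.
Then $\E W_g^2=(2/\beta)S$ and $\E\Tr W_g^4\lesssim\sigma^2\Theta$.
\end{lem}

\begin{proof}
The first claim follows from $\E\xi_n\xi_k=(2/\beta)B_{nk}$.
For the second, write
\begin{equation*}
\E\Tr W_g^4=\sum_{i,j,k,l}\E[\xi_i\xi_j\xi_k\xi_l]\Tr(\Pi_i\Pi_j\Pi_k\Pi_l).
\end{equation*}
Put $z_{ijkl}=(B_{ij}B_{jk}B_{kl}B_{li})^{1/2}=|\Tr(\Pi_i\Pi_j\Pi_k\Pi_l)|$, so that $\sum z_{ijkl}^2=\Tr B^4$.
By Wick's formula,
\begin{equation*}
\E[\xi_i\xi_j\xi_k\xi_l]
=\frac4{\beta^2}\big(B_{ij}B_{kl}+B_{il}B_{jk}+B_{ik}B_{jl}\big)+O\big(z_{ijkl}+z_{ijlk}+z_{ikjl}\big).
\end{equation*}
By Cauchy--Schwarz, the last term contributes $O(\Tr B^4)$ to the sum.
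So does the term $B_{ik}B_{jl}$, because $B_{ik}B_{jl}z_{ijkl}=z_{ijlk}z_{ikjl}$.
Each of the two remaining terms contributes a constant multiple of $\Tr S^2\leq\|S\|\Theta$.
Lemma~\ref{lem.density} completes the proof.
\end{proof}

\subsection{An adaptive test}

We can now construct the pair that gives~\eqref{eq.goal}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii)]
Let $g,g',g'',h,h',h''$ be independent standard Gaussian vectors in $\F^M$, and put $U=(W_g+W_h)/\sigma$.
By Lemma~\ref{lem.moments} and the triangle inequality,
\begin{equation}
\label{eq.U}
\E\|U\|_\HS^2+\E\|U^2\|_\HS^2\lesssim\Theta/\sigma^2\leq M.
\end{equation}
For $\gamma\in(0,1]$ to be chosen later, define
\begin{align*}
x&=\tfrac12D^{1/2}g+\tfrac12D^{1/2}(\I+\gamma U)g'+(\I-\tfrac12D)^{1/2}g'',\\
y&=\tfrac12D^{1/2}h+\tfrac12D^{1/2}(\I+\gamma U)h'+(\I-\tfrac12D)^{1/2}h''.
\end{align*}
Until $\gamma$ is chosen, all implied constants are independent of $\gamma$.

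\medskip
\noindent\emph{Step 1: The pair is admissible.}
It is polynomial of degree at most $3$, and $x,y\neq0$ almost surely.
By~\eqref{eq.U},
\begin{equation*}
\E\|x\|^2=\E\|y\|^2=M+\tfrac{\gamma^2}4\E\Tr(DU^2)\lesssim M.
\end{equation*}
Let $\mu$ be $1$ plus the maximum of $|\ip{z}{v_n}|^2$ over $n\in\cG$ and $z\in\{g,h,g',h'\}$.
Then $\E\mu^4\lesssim\log^4(2N)$.
Since $\sum_n\Pi_n\preceq\lambda r\,\I$ and $\sigma\geq\sqrt r$, we have $\|U\|\lesssim\mu\sqrt r$.

Write $\chi_n=\xi_n(g)+\xi_n(h)$.
The derivative $\dot\chi$ of $(\chi_n)_{n\in\cG}$ in any unit direction has Euclidean norm $O(\sqrt{\mu r})$.
The corresponding derivative $\dot U$ therefore satisfies
\begin{equation*}
\|\dot Ug'\|=\frac1\sigma\Big\|\sum_n\dot\chi_n\ip{g'}{v_n}v_n\Big\|
\lesssim\frac{\sqrt{r\mu}}{\sigma}\,\|\dot\chi\|\lesssim\mu\sqrt r,
\end{equation*}
and likewise for $h'$.
Thus $\|J\|\lesssim\mu\sqrt r$, and~\eqref{eq.standing} gives $\E\|J\|^4\lesssim r^2\log^4(2N)\lesssim M$.
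The same argument shows that $(x-\frac12D^{1/2}g,\,y-\frac12D^{1/2}h)$ is admissible.

\medskip
\noindent\emph{Step 2: The conditional variances are nearly deterministic.}
Condition on $(g,h)$ and take $n\in\cG$.
Then $\ip{x}{f_n}$ and $\ip{y}{f_n}$ are independent Gaussians with means $a_n=\frac12\ip{g}{v_n}$ and $b_n=\frac12\ip{h}{v_n}$.
Their common variance is
\begin{equation*}
w_n-\tfrac14\|v_n\|^2+e_n,
\qquad\text{where }
e_n:=\tfrac14\Tr\big((2\gamma U+\gamma^2U^2)\Pi_n\big).
\end{equation*}
The last summand in the definition of $x$ alone makes this variance at least $w_n/2\geq\frac14$.

Let $\bar e$ be the average of the $e_n$ over $\cG$, and set $\alpha=\E\bar e$.
Since $\E U=0$, the bound~\eqref{eq.U} gives $0\leq\alpha\lesssim1$.
Up to an additive constant, $\bar e$ is the conditional expectation, given $(g,h)$, of $|\cG|^{-1}\sum_n|\ip{x-\frac12D^{1/2}g}{f_n}|^2$.
Hence $\Var\bar e\lesssim M^{-1/2}\leq\eta$ by~\eqref{eq.variance}.
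Applying~\eqref{eq.flat} to $A=\frac14D^{1/2}(2\gamma U+\gamma^2U^2)D^{1/2}$ and using~\eqref{eq.U}, we also get $\E\sum_n(e_n-\bar e)^2\lesssim\eta rM$.
Thus $\delta_n:=e_n-\alpha$ satisfies
\begin{equation}
\label{eq.delta}
\sum_n\E\delta_n^2\lesssim\eta N.
\end{equation}

\medskip
\noindent\emph{Step 3: Expansion in the variance.}
Fix $\tau\in(0,\tau_1]$, and let
\begin{equation*}
\Phi(a,b,t)=\E\psi_\tau(a+\sqrt t\,\zeta,\,b+\sqrt t\,\zeta').
\end{equation*}
Differentiate the Gaussian density and use $0\leq\psi_\tau(a,b)\leq1+\tau_1|a|^2$.
This shows that for $t\geq\frac14$, the functions $\partial_t\Phi$ and $\partial_t^2\Phi$, as well as the derivatives of $\partial_t\Phi$ of order at most two in $(a,b)$, are all $O(1+|a|^2+|b|^2)$.

Put $t_n=w_n-\frac14\|v_n\|^2+\alpha\geq\frac14$, so that the conditional variance in Step~2 is $t_n+\delta_n$.
Also put $\varphi_n=\partial_t\Phi(a_n,b_n,t_n)$ and $\rho_n=\tau(w_n+\alpha)$.
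As $a_n$ and $b_n$ are independent centered Gaussians of variance $\frac14\|v_n\|^2$,
\begin{equation*}
\E\Phi(a_n,b_n,t_n)=H(\rho_n),
\qquad
\E\varphi_n=\tau H'(\rho_n).
\end{equation*}
Each $\delta_n$ is a Gaussian polynomial of degree at most $4$.
Cauchy--Schwarz and the equivalence of norms therefore give $\E\delta_n^2(1+|a_n|^2+|b_n|^2)\lesssim\E\delta_n^2$.
We drop the nonnegative terms of $G_\tau$ with $n\notin\cG$, and apply Taylor's theorem and~\eqref{eq.delta} to the others:
\begin{equation}
\label{eq.taylor}
N\,\E G_\tau(x,y)\geq\sum_n\big(H(\rho_n)+\E\varphi_n\delta_n\big)-O(\eta N).
\end{equation}

When $\tau=\tau_1$, we have $H(\rho_n)\geq8$, while $\sum_n|\E\varphi_n\delta_n|\lesssim\sqrt\eta\,N$.
So $\E G_{\tau_1}(x,y)\geq6-O(\sqrt\eta)\geq2$, and Lemma~\ref{lem.test} applies.
From now on, let $\tau$ be the value it provides, so that
\begin{equation}
\label{eq.tested}
\E G_\tau(x,y)\leq q_*+O(\eta).
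\end{equation}
By~\eqref{eq.upper}, we also have $\E G_\tau(x,y)\geq1-\tau\lambda\E\|F^*y\|^2/N\geq1-O(\tau)$.
As $q_*<1$, this forces $\tau\gtrsim1$.
All the $\rho_n$ therefore lie in a compact subset of $(0,\infty)$ depending only on $C$, and so $\tau^2H''(\rho_n)\gtrsim1$.

By~\eqref{eq.growth} and completing the square, $H(\rho_n)+\tau H'(\rho_n)\E\delta_n\geq q_*-O(\E\delta_n^2)$.
Define $Y=\sum_n(\varphi_n-\E\varphi_n)\Pi_n$.
Since $\alpha$ is deterministic, we have $\sum_n\Cov(\varphi_n,\delta_n)=\frac14\E\Tr(Y(2\gamma U+\gamma^2U^2))$.
Combining~\eqref{eq.delta}, \eqref{eq.taylor} and~\eqref{eq.tested} with $N-|\cG|\lesssim\eta N$ now gives
\begin{equation}
\label{eq.reduced}
\frac\gamma2\,\E\Tr(YU)+\frac{\gamma^2}4\,\E\Tr(YU^2)\leq O(\eta N).
\end{equation}

\medskip
\noindent\emph{Step 4: The linear term is large.}
Fix $n,k\in\cG$, and change the covariances of both $g$ and $h$ from $\I$ to $\I+s\Pi_k$.
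This raises the variances of $a_n$ and $b_n$ by $sB_{nk}/4$, and so the mean of $\varphi_n$ becomes $\tau H'(\rho_n+\tau sB_{nk}/4)$.
The logarithmic derivative of the density of $(g,h)$ at $s=0$ is $\frac\beta2\chi_k$.
Differentiating in $s$ therefore gives
\begin{equation*}
\E\varphi_n\chi_k=\frac{\tau^2H''(\rho_n)}{2\beta}B_{nk}\gtrsim B_{nk}.
\end{equation*}
Consequently,
\begin{equation}
\label{eq.linear}
\E\Tr(YU)=\frac1\sigma\sum_{n,k}B_{nk}\,\E\varphi_n\chi_k\gtrsim\frac\Theta\sigma.
\end{equation}

\medskip
\noindent\emph{Step 5: The quadratic term is no larger.}
We claim that $|\Cov(\varphi_n,\varphi_k)|\lesssim B_{nk}$.
Regard $\varphi_n$ as a function of $z=(g,h)$, and let $\tilde z$ be an independent copy of $z$.
Set $z_s=sz+\sqrt{1-s^2}\,\tilde z$ and $\kappa(s)=\E\varphi_n(z)\varphi_k(z_s)$.
Gaussian integration by parts gives
\begin{equation*}
\kappa'(s)=\beta^{-1}\E\ip{\nabla\varphi_n(z)}{\nabla\varphi_k(z_s)},
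\qquad
\kappa''(s)=\beta^{-2}\E\Tr\big(\nabla^2\varphi_n(z)\,\nabla^2\varphi_k(z_s)\big).
\end{equation*}
Since $\varphi_n$ is even, $\kappa'(0)=0$.
Moreover, $\varphi_n$ depends on $z$ only through the real-linear map $R_nz=(\ip{g}{v_n},\ip{h}{v_n})$, which has rank at most $4$, and $\|R_n^{}R_k^{\mathsf T}\|^2=B_{nk}$.
The derivative bounds of Step~3 thus give $|\kappa''(s)|\lesssim B_{nk}$.
The covariance equals $\kappa(1)-\kappa(0)$, and so the claim follows.

It implies that $\E\|Y\|_\HS^2=\sum_{n,k}B_{nk}\Cov(\varphi_n,\varphi_k)\lesssim\Theta$.
By Cauchy--Schwarz and~\eqref{eq.U},
\begin{equation}
\label{eq.quadratic}
|\E\Tr(YU^2)|\lesssim\frac\Theta\sigma.
\end{equation}

The constants in~\eqref{eq.linear} and~\eqref{eq.quadratic} depend only on $C$.
We may therefore choose $\gamma=\gamma(C)$ so small that the first term of~\eqref{eq.reduced} is at least twice the absolute value of the second.
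Using $\Theta\gtrsim N$, we conclude that
\begin{equation*}
\eta\gtrsim\frac{\Theta}{\sigma N}=\frac1{\sqrt r}\cdot\frac{\Theta}{N+\Theta}\gtrsim\frac1{\sqrt r}.
\end{equation*}
This is~\eqref{eq.goal}.
\end{proof}

\section{Consequences and open problems}

We first evaluate the threshold.
When $\F=\mathbb{C}$, the variables $|\zeta|^2$ and $|\zeta'|^2$ are exponential, and so $p_Z(z)=\mathrm{e}^{z/\lambda}/(1+\lambda)$ for $z<0$.
Write $H(\tau)=1+\tau\E Z+\E(-1-\tau Z)_+$ and $s=1/(\lambda\tau)$.
Integration gives
\begin{equation*}
1-H(\tau)=\frac{1-\lambda^{-2}-\mathrm{e}^{-s}}{(1+\lambda^{-1})s}.
\end{equation*}
The maximum occurs when $(1+s)\mathrm{e}^{-s}=1-\lambda^{-2}$, and substituting this yields~\eqref{eq.complex}.
As $C\to\infty$ we have $s\sim\sqrt2/C^2$, and hence
\begin{equation*}
1-p_*(C)\sim\frac{1+\sqrt2}{C^2}\qquad(\F=\mathbb{C}).
\end{equation*}
When $\F=\mathbb{R}$, substituting $v=C\zeta'$ shows that $C\,H(\tau)$ increases with $C$ to $\frac{4}{3\sqrt{2\pi}}\tau^{-1/2}\E(1+\tau\zeta^2)^{3/2}$.
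These functions of $\tau$ are convex, and the limit tends to infinity at both ends of $(0,\infty)$.
The minima therefore converge, which gives
\begin{equation*}
1-p_*(C)\sim\frac{c_{\mathbb{R}}}{C}\qquad(\F=\mathbb{R}),
\qquad
c_{\mathbb{R}}:=\frac{4}{3\sqrt{2\pi}}\min_{\tau>0}\frac{\E(1+\tau\zeta^2)^{3/2}}{\sqrt\tau}\approx1.47.
\end{equation*}
So as $p\to1$, the best condition number in high dimensions grows like $(1-p)^{-1}$ for real frames and like $(1-p)^{-1/2}$ for complex frames.
The lower bound from~\cite[Theorem~11]{FM} has order $\sqrt{\log(1/(1-p))}$.

Fickus and Mixon also asked whether a $(p,C)$-NERF must be a $(p',C)$-NERF for every $p'<p$.
Lemma~\ref{lem.criterion}(a) shows that it must.

Theorem~\ref{thm.main} identifies the optimal rate only in the limit of high dimensions.
In a fixed dimension, even the uniform distribution on the sphere can be beaten.
For instance, take three equiangular unit vectors in $\mathbb{R}^2$, each repeated twice.
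Any three of these six vectors have squared condition number at most $2+\sqrt3\approx3.73$.
By contrast, for many vectors spread uniformly on the circle, the worst half has squared condition number tending to $(\pi+2)/(\pi-2)\approx4.50$.
We do not know the optimal frames for a given $M$, nor the best error term in place of $M^{-1/6}$.

Two further questions remain.
First, our constants $c_1$ and $c_2$ do not match, and we have not determined their best dependence on $C$.
In particular, we do not find the exact optimal erasure rate at a prescribed finite redundancy.
Second, the deterministic frames of Theorem~\ref{thm.deterministic} have unbounded redundancy.
Can they be replaced by explicit frames with $N=O(M)$?
This is closely related to the problem of constructing Euclidean sections of $\ell_1^N$ of proportional dimension~\cite{GLR}.

\end{document}
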